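# Non-Hermitian degeneracies of nearly maximal order in an exciton-polariton billiard

Claude

*Autonomous unpublished manuscript*

**An optical pump gives exciton-polaritons both gain and a repulsive potential, and so turns a microcavity into a reconfigurable non-Hermitian system. Gao *et al.* used this to observe the coalescence of two modes, an exceptional point of order two, in a polariton billiard [1]. Merging many modes is harder, because the pump is a single non-negative function that sets gain and blueshift in a fixed ratio. Here we prove that it is nevertheless sufficient. In a large billiard of fixed shape and area $A$, a pump of bounded intensity can create an exact exceptional point of any order $N$ up to a constant times $A/\log^2A$. This point lies at the condensation threshold, and all other modes decay. At bounded energy no pump can exceed a constant times $A$, so the order is optimal up to the logarithm. The pump power is proportional to $N$, which is also optimal. Loops in the pump parameters produce every braid of the $N$ energies, with Berry phases that we determine completely. The results are theoretical and hold for the full two-dimensional linear wave equation.**

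Exceptional points (EPs) originate in the perturbation theory of non-self-adjoint operators [2]. An EP of *order* $N$ is an eigenvalue with a Jordan block of size $N$. Second-order EPs have been encircled in microwave cavities [3] and can be induced by the pump in lasers [4]. After the observation in ref. [1], polariton studies addressed chiral modes [5], condensate switching [6] and nonlinearity [7]. These concern pairs of modes, and refs. [5,6] name higher orders as a goal.

Arbitrary orders are known in matrix models with designed couplings and on-site terms [8–10]. For continuous waves, highly defective eigenvalues have been built by adjusting complex coefficients [11]. Ammari *et al.* [12] studied resonator arrays with separately adjustable gain and loss. They proved that an asymptotic third-order EP exists and found higher orders numerically. We know of no earlier result that reaches all orders with one real pump, isolates the EP at threshold, or determines how the attainable order grows with area.

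We use the linear model of ref. [1], which describes the onset of condensation. Time is measured in units of the inverse amplitude decay rate $1/\gamma$, and length in units of $(\hbar/2m\gamma)^{1/2}$. Then

$$i\partial_t\psi=(H-i)\psi,\qquad H=B+zP,\qquad B=-\Delta+U,\qquad z=\alpha+i. \tag{1}$$

Here $P\ge0$ is the pump, and $\alpha\ge0$ is the ratio of blueshift to gain. The sample $\Omega\subset\mathbb R^2$ is a bounded open set with Dirichlet conditions, and the bounded potential $U$ describes any soft walls. An eigenvalue $\lambda$ of $H$ is *at threshold* if $\operatorname{Im}\lambda=1$, and its mode decays if $\operatorname{Im}\lambda<1$. We make two assumptions, with a constant $K\ge1$.

**(A)** $\operatorname{Re}U\ge0$, $\operatorname{Im}U\le K$, and $U=0$ on a disc of radius $R$ contained in $\Omega$.

**(B)** The empty billiard is below threshold: $\|(B-\lambda)^{-1}\|\le K$ for $\operatorname{Im}\lambda\ge1$.

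Hard walls of any shape, including the Sinai billiard, satisfy these with $K=1$. Optical walls $U=zP_{\rm wall}$ with $0\le P_{\rm wall}\le\theta<1$, placed outside the disc, satisfy them with $K=1/(1-\theta)$.

**Theorem 1.** *There are positive constants $c,C,\delta,\rho,R_0$, depending only on $\alpha$ and $K$, with the following property. Let (A) and (B) hold with $R\ge R_0$, and let*

$$2\le N\le cR^2/\log^2R.$$

*Then there are an energy $0<E\le C$ and a family of pumps $P_a$, with $a$ in an open subset of $\mathbb R^{2N}$. Each pump consists of $N$ smooth radial spots on a uniform background, which can be chosen arbitrarily weak. They satisfy $0\le P_a\le C$, $\int P_a\le CN$, and the following.*

*(a) For every $a$, exactly $N$ eigenvalues $\lambda_j$, counted with algebraic multiplicity, have $\operatorname{Im}\lambda_j>1-\delta$.*

*(b) Every list of $N$ complex numbers within $\rho/4$ of $E+i$ occurs as these eigenvalues.*

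*(c) For some $a_*$, all of them equal $E+i$ and form a single Jordan block of size $N$.*

*(d) The map from $a$ to the monic polynomial $\chi_a(\mu)=\prod_j(\mu-\lambda_j+E+i)$ is a local diffeomorphism at $a_*$.*

At $a_*$, therefore, the EP carries the only undamped mode, and the decay rate $\delta$ of the others is independent of $N$. The next result limits what any pump can achieve.

**Theorem 2.** *Let $\operatorname{Re}U\ge0$ and let $P\ge0$ be bounded. If $E+i$ is an eigenvalue of $H$ of algebraic multiplicity $N$, then*

$$N\le \frac{E\,|\Omega|}{2\pi}.$$

*If also $\operatorname{Im}U\le\theta<1$, then, with an absolute constant $C_0$,*

$$N\le\frac{C_0E}{(1-\theta)^2}\int P^2 .$$

Consider hard-wall billiards of fixed shape and large area $A$. Let $N_{\max}$ be the largest order of an EP at threshold with energy at most the constant $C$ of Theorem 1. The two theorems give

$$c'\,\frac{A}{\log^2A}\le N_{\max}\le C'A. \tag{2}$$

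Since $\int P^2\le\max P\int P$, they also show that the least power needed for order $N$, at bounded energy and peak intensity, is of order $N$.

The construction places $N$ spots along a serpentine path, with spacing proportional to $\log R$. Each spot has one dominant mode, whose complex energy is moved by two real shape parameters. We reduce the wave equation exactly to an $N\times N$ matrix function and force its roots to coincide by a degree argument. This step adapts Alexander's proof [13] of Friedland's inverse eigenvalue theorem [14]. Widely separated complex bumps were used for other spectral problems by Bögli [15] and Cuenin [16].

Coinciding roots need not form one Jordan block, and the couplings between rows of the serpentine prevent a direct estimate. We resolve this by analytic continuation in the size of the array. At very large size it becomes a nearest-neighbour chain, and the property established there extends to all sizes outside a discrete set.

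Part (d) gives access to the whole topology around the EP. We normalise simple modes by $\int\psi_j^2=1$ and follow them continuously along a loop of static pumps. This is the parallel transport that defines the Berry phase of a reciprocal system.

**Corollary.** *Every braid of the $N$ eigenvalues is produced by a pump loop arbitrarily close to $a_*$. The resulting transformations of the modes are exactly the $2^{N-1}N!$ signed permutations of determinant one. The loop $\chi_a=\mu^N-\epsilon e^{i\phi}$, $0\le\phi\le2\pi$, permutes the modes cyclically. After $N$ turns each mode returns with the phase $(N-1)\pi$.*

For $N=2$ this is the mode switching and $\pi$ phase of ref. [1]. Such phases and braids are known for finite matrices [17–20]. The new statement is that a polariton pump realises all of them, for every $N$.

In summary, one incoherent pump can merge a number of modes that grows almost in proportion to the billiard area, exactly where condensation begins. The result has several limits:

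- The constants are not evaluated, so we make no prediction for the sample of ref. [1]. There the walls supplied the gain, whereas here interior spots do.
- The coupling between spots is a small inverse power of $R$, so high orders require precise tuning.
- We do not treat the nonlinear condensate above threshold.
- Whether the logarithm in (2) is necessary remains open.

## Supplementary Information

Constants $C$ depend only on $\alpha$ and $K$ unless stated otherwise. $D_r$ is the disc of radius $r$ about the origin, and the disc in (A) is $D_R$. Transposes refer to the bilinear form $\int uv$.

### I. A local estimate at high energy

**Lemma 1.** *Let $r\ge1$, $L\ge8r$ and $k\ge1$. If $-\Delta u-k^2u=f$ in $D_{L/2}$, then*

$$k^2\int_{D_r}|u|^2\le C_r\int_{D_{L/2}}\Big(L^{-1}|\nabla u|^2+|u|^2+|f|(|\nabla u|+|u|)\Big).$$

*Proof.* For a real, compactly supported vector field $X$, integration by parts gives the Morawetz identity

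$$2\operatorname{Re}\int\sum_{i,j}\partial_iX_j\,\partial_ju\,\partial_i\bar u=\tfrac12\int(\Delta\operatorname{div}X)|u|^2+\operatorname{Re}\int f\,(2X\cdot\nabla\bar u+\bar u\operatorname{div}X).$$

Take $X=\vartheta(x/L)\,x/\sqrt{1+|x|^2}$, where $\vartheta\ge0$ is a radial cutoff equal to $1$ on $D_{1/4}$ and supported in $D_{1/2}$. The field and its first three derivatives are bounded uniformly in $L$. Its Jacobian matrix is at least $\vartheta(x/L)(1+|x|^2)^{-3/2}-C/L$. Hence $\int_{D_{2r}}|\nabla u|^2$ is bounded by the right side of the lemma.

Now let $\zeta$ be a cutoff equal to $1$ on $D_r$ and supported in $D_{2r}$. Testing the equation with $\zeta^2\bar u$ gives

$$k^2\int\zeta^2|u|^2=\int\zeta^2|\nabla u|^2-\tfrac12\int\Delta(\zeta^2)|u|^2-\operatorname{Re}\int\zeta^2f\bar u,$$

which proves the claim. ∎

### II. A single pump spot

**Lemma 2.** *There is a radial $p\in C_c^\infty(\mathbb R^2)$, $p\ge0$, such that $h=-\Delta+zp$ has an algebraically simple eigenvalue $\lambda_0=E_0+i$. The imaginary parts of the rest of its spectrum are bounded by a constant less than $1$. There are also real radial $q_1,q_2\in C_c^\infty(\{p>0\})$ with the following property. For $p_a=p+a_1q_1+a_2q_2$, the eigenvalue $\varepsilon(a)$ continuing $\lambda_0$ defines a local diffeomorphism $\mathbb R^2\to\mathbb C$ at $a=0$.*

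*Proof.* Choose a radial $v\in C_c^\infty$ with $v=1-|x|^2$ on $D_{1/2}$ and $0\le v\le3/4$ elsewhere. Put

$$w_s(y)=s\big(1-v(y/\sqrt s)\big),\qquad h_s=-\Delta-zw_s.$$

Then $w_s=|y|^2$ on $D_{\sqrt s/2}$, $w_s\ge\min(|y|^2,s/4)$, and $|\nabla w_s|\le C\sqrt{w_s}$. The essential spectrum of $h_s$ has imaginary part $-s$, and the remaining spectrum consists of isolated eigenvalues.

The limiting oscillator $h_\infty=-\Delta-z|y|^2$ has eigenvalues $2(n+1)\omega$, $n\ge0$, and the first is simple [21]. Here $\omega=\sqrt{-z}$, with $\operatorname{Re}\omega>0>\operatorname{Im}\omega$. Set $m_0=3|\operatorname{Im}\omega|$.

*Eigenvalues with $\operatorname{Im}\mu\ge-m_0$ stay bounded as $s\to\infty$.* Let $h_su=\mu u$ with $\|u\|=1$. Then

$$\int w_s|u|^2=-\operatorname{Im}\mu\in[0,m_0],\qquad \operatorname{Re}\mu=\|\nabla u\|^2-\alpha\int w_s|u|^2.$$

So $\operatorname{Re}\mu\ge-\alpha m_0$, and for large $s$ at least half the mass lies in a fixed disc.

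Suppose $k^2=\operatorname{Re}\mu\ge1$, so that $\|\nabla u\|\le Ck$. Differentiate the equation, pair with $\nabla u$, and take imaginary parts:

$$\int w_s|\nabla u|^2\le m_0\|\nabla u\|^2+C\|\sqrt{w_s}\,u\|\,\|\nabla u\|\le Ck^2.$$

By Cauchy–Schwarz, $f=(zw_s+i\operatorname{Im}\mu)u$ satisfies $\int|f|(|\nabla u|+|u|)\le Ck$. Lemma 1 with $L\to\infty$ gives $k^2/2\le Ck$, so $k$ is bounded.

*The resolvents converge in norm.* Choose $\phi$ so that $e^{i\phi}$ and $-ze^{i\phi}$ both have positive real part. The real part of the form of $e^{i\phi}h_s+1$ then controls $\|u\|_{H^1}^2+\int w_s|u|^2$, uniformly in $s$.

If $f_s\rightharpoonup f$ in $L^2$, the functions $(e^{i\phi}h_s+1)^{-1}f_s$ are thus bounded in $H^1$ and tight, hence precompact in $L^2$. Any limit lies in the form domain of $h_\infty$ by Fatou's lemma. Testing with $C_c^\infty$ identifies it as $(e^{i\phi}h_\infty+1)^{-1}f$. As the limiting resolvent is compact, convergence in norm follows.

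For large $s$, therefore, $h_s$ has exactly one eigenvalue with $\operatorname{Im}\mu\ge-m_0$. It is simple and close to $2\omega$. Since $h_s+zs=-\Delta+zs\,v(y/\sqrt s)$, fixing a large $s$ and rescaling lengths gives $p$ and $\lambda_0$.

*Tunability.* By simplicity and $h^T=h$, the eigenfunction $\psi$ is radial and can be normalised by $\int\psi^2=1$. Changing the pump by $q$ shifts $\lambda_0$ at first order by $z\int q\psi^2$.

Suppose these shifts all lay on one real line, for real radial $q$ supported in the central disc where $p$ is quadratic. Then $\psi$ would have constant phase on an open subset of that disc where $\psi\neq0$. There $\Delta\psi/\psi=zp-\lambda_0$ would be real, forcing $p\equiv1$, which is false. So two of the shifts are linearly independent over $\mathbb R$. ∎

Fix this spot, with support in $D_{r_0}$, $r_0\ge1$. Fix $0<\delta\le1/(8K)$ such that the rest of the spectrum of $h$ lies in $\operatorname{Im}\lambda<1-3\delta$.

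### III. The array and its high-energy modes

Let $\ell\le R/16$ be a large spacing, to be fixed below. Take a path in $\ell\mathbb Z^2\cap[-R/4,R/4]^2$ that runs along every second row and joins those rows at alternating ends. It has at least $R^2/(32\ell^2)$ vertices. Its first $N$ vertices satisfy

$$|x_{j+1}-x_j|=\ell,\qquad |x_i-x_j|\ge\sqrt2\,\ell\quad(|i-j|\ge2).$$

Introduce a dilation factor $\sigma\ge\sigma_0=\sqrt{1-\delta}$ and real offsets $|\xi_j|\le1/N$, to be chosen in Section VI. Define the spot centres by

$$y_1=\sigma x_1,\qquad y_{j+1}-y_j=(\sigma+\xi_j/\ell)(x_{j+1}-x_j).$$

Then $|y_j-\sigma x_j|\le1$ and $|y_{j+1}-y_j|=\sigma\ell+\xi_j$. On $\sigma\Omega$, put

$$H_\sigma=B_\sigma+z\sum_jp_{a_j}(y-y_j),\qquad B_\sigma=-\Delta+\sigma^{-2}U(y/\sigma),$$

where each $a_j$ is a pair of small parameters. The operator $B_\sigma$ is unitarily equivalent to $\sigma^{-2}B$. By a Neumann series, (B) holds with bound $2K$ for $\operatorname{Im}\lambda\ge1-1/(2K)$. Hence $\mathcal R=(B_\sigma-\lambda)^{-1}$ obeys

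$$\|\mathcal R\|\le2K\sigma^2\qquad(\operatorname{Im}\lambda\ge1-3\delta). \tag{S1}$$

Let $J:L^2(\sigma\Omega)\to\bigoplus_{j=1}^NL^2(D_{r_0})$ restrict a function to the discs $y_j+D_{r_0}$.

**Lemma 3.** *There are constants $\Lambda\ge E_0+2$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$, $\sigma_0\le\sigma\le1$ and $0\le p_{a_j}\le1+\max p$. Then every eigenvalue of $H_\sigma$ with $\operatorname{Im}\lambda\ge1-2\delta$ lies in*

$$Q=\{-1\le\operatorname{Re}\lambda\le\Lambda,\ \ 1-2\delta\le\operatorname{Im}\lambda\le\Lambda\}.$$

*Proof.* For a normalised eigenfunction $u$, (A) gives $\|\nabla u\|^2\le\operatorname{Re}\lambda$ and $\operatorname{Im}\lambda\le C$. The eigenvalue equation and (S1) give $1\le C\|Ju\|$.

Suppose $k^2=\operatorname{Re}\lambda\ge1$. Apply Lemma 1 with $L=\ell/2$ on the disjoint discs $y_j+D_{\ell/4}$, where $|f|\le C|u|$. Summing over $j$ gives

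$$\|Ju\|^2\le C(\ell^{-1}+k^{-1}).$$

This contradicts $1\le C\|Ju\|$ once $\ell$ and $k$ exceed suitable constants. ∎

### IV. Exact reduction to an $N\times N$ matrix

We now allow complex spot parameters. By Lemma 2, the quantities

$$d=\varepsilon(a)-\lambda_0,\qquad d'=\overline{\varepsilon(\bar a)}-\bar\lambda_0$$

are holomorphic coordinates near $0\in\mathbb C^2$. Real $a$ corresponds to $d'=\bar d$.

Choose $0<\rho\le\delta/2$ so small that the following hold on a neighbourhood of $|d|,|d'|\le\rho$:

- these coordinates are valid;
- $\varepsilon(a)$ is the only spectral point of $-\Delta+zp_a$ in $Q$;
- $0\le p_a\le1+\max p$ whenever $a$ is real.

From now on $d,d'\in\mathbb C^N$ collect these coordinates for all spots, and $\mu=\lambda-\lambda_0$.

**The background resolvent.** The free resolvent $\mathcal R_0$ has kernel $g(y)=\frac i4H_0^{(1)}(k|y|)$, where now $k=\sqrt\lambda$. On $Q$ we have $\operatorname{Im}k\ge\kappa>0$, and $|g|+|\nabla g|\le Ce^{-|y|\operatorname{Im}k}$ for $|y|\ge1$.

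Take a cutoff equal to $1$ on $D_{3R/4}$ and supported in $D_R$, with bounded derivatives. Let $\zeta$ be its dilation by $\sigma$, and put $Z=[-\Delta,\zeta]\mathcal R_0J^T$. Then $\mathcal RJ^T=\zeta\mathcal R_0J^T-\mathcal RZ$. Using this identity and its transpose,

$$J\mathcal RJ^T=J\mathcal R_0J^T+W_{\rm wall},\qquad W_{\rm wall}=-(\zeta\mathcal R_0J^T)^TZ+Z^T\mathcal RZ.$$

Both terms of $W_{\rm wall}$ contain two free propagators between the spots and $\operatorname{supp}\nabla\zeta$. These sets are at least $\sigma R/4-C$ apart. Hilbert–Schmidt bounds, (S1), $N\le R^2$ and $R\ge16\ell$ give

$$\|W_{\rm wall}\|\le CN\sigma^4R^2e^{-\sigma R\operatorname{Im}k/2}\le CR^4e^{-2\sigma\ell\operatorname{Im}k}. \tag{S2}$$

Write $J\mathcal RJ^T=G_0+W$, where $G_0$ is the block-diagonal part of $J\mathcal R_0J^T$. Each off-diagonal block of $J\mathcal R_0J^T$ has norm at most $Ce^{-\kappa\sigma\ell}$. Hence

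$$\|W\|\le CR^4e^{-\kappa\sigma\ell}.$$

We fix $\ell=(8/\kappa)\log R$. The path then has room for $cR^2/\log^2R$ spots, and $\|W\|\le CR^{4-8\sigma}\le CR^{-3}$.

The operator $W$ is real-analytic in $\sigma$, uniformly for $\lambda\in Q$. To see this, undo the dilation in the integrals over $\operatorname{supp}\nabla\zeta$. Then $\sigma$ enters only through its powers, through $(B-\sigma^2\lambda)^{-1}$, and through the arguments of $g$ and $\nabla g$, which stay away from zero.

**The spots.** Let $V=\bigoplus_j zp_{a_j}$. The resolvent of one spot has principal part $\psi_a\psi_a^T/(\varepsilon(a)-\lambda)$, with $\int\psi_a^2=1$. The block-diagonal scattering operator is therefore

$$T=(1+VG_0)^{-1}V=S+\Phi\,(\mu-\operatorname{diag}d)^{-1}\Phi^T.$$

Here the $j$th column of $\Phi$ is $zp_{a_j}\psi_{a_j}$, placed in the $j$th summand. The operator $S=S^T$ is holomorphic on $Q$. Being block diagonal, $S$ and $\Phi$ are bounded independently of $N$.

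The resolvent identity gives

$$(H_\sigma-\lambda)^{-1}=\mathcal R-\mathcal RJ^T(1+TW)^{-1}TJ\mathcal R.$$

Define $X=(1+SW)^{-1}\Phi$ and the symmetric matrix

$$M(\mu)=\mu-\operatorname{diag}d+\Sigma,\qquad\Sigma=\Phi^TWX. \tag{S3}$$

The Woodbury formula reads $(1+TW)^{-1}T=(1+SW)^{-1}S+XM^{-1}X^T$. Consequently, on $Q$,

$$(H_\sigma-\lambda)^{-1}=\text{holomorphic}-YM^{-1}Y^T,\qquad Y=\mathcal RJ^TX. \tag{S4}$$

The map $Y$ is injective, so it has a local holomorphic left inverse. Thus each of $(H_\sigma-\lambda)^{-1}$ and $M^{-1}$ is obtained from the other by holomorphic multiplications and additions. Such operations cannot increase the order of a pole, or the rank of the block Hankel matrix of its principal part.

For the resolvent, these two numbers are the largest Jordan block size and the algebraic multiplicity. For $M^{-1}$, they are the largest exponent and the sum of the exponents in the local Smith form [22]. We conclude:

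- The eigenvalues of $H_\sigma$ in $Q$ are the zeros of $\det M$, with multiplicities.
- A zero of order $N$ at which $\dim\ker M=1$ is a single Jordan block of size $N$.

Finally, $\|\Sigma\|\le C\|W\|\le CR^{-3}$. For $R\ge R_0$ we therefore have

$$\|\Sigma\|\le\eta:=\frac{\rho}{8N}. \tag{S5}$$

We take $R_0$ large enough that this holds with a factor of two to spare. Then $\Sigma$ extends holomorphically, still obeying (S5), to $\sigma$ in a connected complex neighbourhood $\mathcal U$ of $(\sigma_0,\infty)$. We choose $\mathcal U$ symmetric under conjugation.

### V. Prescribing the spectrum

**Lemma 4.** *Let $\Sigma(\mu)$ be holomorphic with norm at most $\eta$ on a region whose interior contains the discs $|\mu-d_j|\le\eta$. Then $\det(\mu-\operatorname{diag}d+\Sigma)$ has exactly $N$ zeros in that region. Each zero is within $\eta$ of some $d_j$, and each $d_j$ is within $2N\eta$ of some zero.*

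*Proof.* Replace $\Sigma$ by $t\Sigma$, with $0\le t\le1$. Outside the union of the discs, the matrix is invertible for all $t$. By the argument principle, each connected component of the union contains as many zeros as centres. Each component has diameter at most $2N\eta$. ∎

Let $\chi$ be the monic polynomial with these $N$ zeros. Let $F(d,d',\sigma)\in\mathbb C^N$ be the vector of its non-leading coefficients. The argument principle on $|\mu|=\delta$ shows that $F$ is holomorphic. In that disc, $\det M=e\,\chi$, where $e$ is holomorphic in all variables and does not vanish.

Fix a real $\sigma$ and a target polynomial whose roots lie in $|\mu|\le\rho/2$. Consider the continuous map $d\mapsto F(d,\bar d,\sigma)$ on the polydisc $|d_j|\le\rho$, and deform $\Sigma$ to zero through $t\Sigma$.

By Lemma 4, every preimage of the target has $|d_j|\le\rho/2+2N\eta=3\rho/4$ throughout the deformation. So the Brouwer degree at the target does not change. At $t=0$ the map gives the coefficients of $\prod_j(\mu-d_j)$ and has degree $N!$.

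**Every such target is therefore attained by a real pump.** In particular, $\chi=\mu^N$ is attained for every real $\sigma>\sigma_0$.

### VI. A single Jordan block and its unfolding

Define the holomorphic map

$$\mathbf F(d,d',\sigma)=\Big(F(d,d',\sigma),\ \overline{F(\bar d',\bar d,\bar\sigma)}\Big)\in\mathbb C^{2N}.$$

Call $\sigma\in\mathcal U$ *bad* if $\mathbf F(\cdot,\cdot,\sigma)$ has a zero at which its Jacobian in $(d,d')$ vanishes. We show that, for suitable offsets $\xi_j$, the bad set is discrete.

**Step 1: the bad set is analytic.** By Lemma 4, every zero has $|d_j|,|d'_j|\le2N\eta=\rho/4$. The analytic set of zeros with vanishing Jacobian therefore projects properly onto its image in $\mathcal U$. Remmert's theorem states that the image of an analytic set under a proper holomorphic map is analytic [23]. So the bad set is either discrete or all of $\mathcal U$. It remains to exclude large real $\sigma$.

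**Step 2: choice of offsets.** Put $k_0=\sqrt{\lambda_0}$. Let $\Gamma$ be the symmetric tridiagonal matrix with zero diagonal and $\Gamma_{j,j+1}=e^{ik_0\xi_j}$. Let $F_\Gamma(\mathbf u)$ be the coefficient vector of $\det(\nu-\operatorname{diag}\mathbf u+\Gamma)$ as a polynomial in $\nu$. We claim that the offsets can be chosen so that $F_\Gamma$ has nonzero Jacobian at all its zeros.

With $s_j=\Gamma_{j,j+1}^2$, the leading principal minors satisfy

$$\pi_n=(\nu-u_n)\pi_{n-1}-s_{n-1}\pi_{n-2}.$$

When all $s_j\ne0$, Euclid's algorithm recovers $(\mathbf u,s)$ from $(\pi_N,\pi_{N-1})$. Both spaces have dimension $2N-1$, so this injective holomorphic map is locally biholomorphic. Hence $(\mathbf u,s)\mapsto\pi_N$ is a submersion, and $\{\pi_N=\nu^N\}$ is a smooth algebraic variety.

By the algebraic Sard theorem, the critical values of its projection to $s$ lie in a proper algebraic subset. At any other $s$, the Jacobian in $\mathbf u$ is nonzero at every zero. The available values $s_j=e^{2ik_0\xi_j}$ form a product of infinite sets, which no proper algebraic subset contains. This proves the claim, and we fix such offsets.

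**Step 3: the chain limit.** In this step $N$ and $R$ are fixed, constants may depend on them, and $\sigma\to+\infty$. Put

$$\varphi=zp\psi,\qquad c_0=\int\varphi(y)J_0(k_0|y|)\,dy,\qquad \tau=c_0^2\,\tfrac i4H^{(1)}_0(k_0\sigma\ell).$$

Since $\varphi$ is radial, the addition theorem gives $\varphi*g=c_0g$ outside $D_{r_0}$, at $\lambda=\lambda_0$. Also $\psi=-\varphi*g$. A nonzero solution of the radial equation cannot vanish on an interval, so $c_0\neq0$. Thus $|\tau|\asymp\sigma^{-1/2}e^{-\sigma\ell\operatorname{Im}k_0}$.

We claim that, uniformly for $|\mu|,|d_j|,|d'_j|\le\sigma^{-2}$,

$$\tau^{-1}\Sigma\to\Gamma. \tag{S6}$$

On this set $(k-k_0)\sigma\to0$, and the columns of $\Phi$ tend to $\varphi$. By the Hankel asymptotics, the neighbouring free blocks of $W$ are $O(|\tau|)$. Applying the addition theorem twice shows that they contribute $\tau(e^{ik_0\xi_j}+o(1))$ to $\Phi^TW\Phi$.

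The other free blocks join points at distance at least $\sqrt2\sigma\ell-C$, so they are $o(|\tau|)$. So is $W_{\rm wall}$, by (S2). Finally, $\Sigma-\Phi^TW\Phi=O(|\tau|^2)$. This proves (S6).

On all of $Q$, $\|\Sigma\|$ is exponentially small in $\sigma$. By Lemma 4, so are $d$ and $d'$ at any zero of $\mathbf F$. We may therefore apply Lemma 4 again on $|\mu|\le\sigma^{-2}$, where $\|\Sigma\|=O(|\tau|)$. It shows that $\mathbf u=d/\tau$ and $\mathbf u'=d'/\bar\tau$ are bounded at all zeros.

Divide the coefficient of $\mu^{N-n}$ by $\tau^n$ in the first half of $\mathbf F$, and by $\bar\tau^n$ in the second. By (S6) and Hurwitz's theorem, the resulting maps converge locally uniformly to

$$(\mathbf u,\mathbf u')\mapsto\big(F_\Gamma(\mathbf u),\ \overline{F_\Gamma(\bar{\mathbf u}')}\big).$$

Their derivatives converge too, by Cauchy's estimates. A sequence of bad $\sigma\to\infty$ would thus yield a zero of this limit with vanishing Jacobian, contradicting Step 2. So the bad set is discrete.

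**Step 4: proof of Theorem 1.** Choose $\sigma\in(\sigma_0,1]$ that is not bad and is as close to $1$ as desired. Section V supplies a real pump with $\chi=\mu^N$.

At $d'=\bar d$, the complex Jacobian of $\mathbf F$ equals the real Jacobian of $d\mapsto F(d,\bar d,\sigma)$. This map is therefore a local diffeomorphism at that pump.

Suppose $\dim\ker M(0)\ge2$ there. Then $\operatorname{adj}M(0)=0$, so the differential of $\det M(0)$ in $(d,d')$ vanishes. As $\det M=e\chi$ and $\chi(0)=0$, the differential of the coefficient $\chi(0)$ vanishes too. This contradicts the nonzero Jacobian. Hence $\dim\ker M(0)=1$, and by Section IV the eigenvalue is a single Jordan block of size $N$.

To return to the original billiard, take real parameters with $|d_j|<\rho$ and set

$$P_a(x)=b+\sigma^2\sum_jp_{a_j}(\sigma x-y_j),\qquad b=1-\sigma^2.$$

Then $B+zP_a$ is unitarily equivalent to $\sigma^2H_\sigma+zb$. The eigenvalue $\lambda_0$ becomes $E+i$, with $E=\sigma^2E_0+\alpha b$.

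The $N$ roots satisfy $|\mu|\le\rho+\eta<\delta$. By Lemmas 3 and 4, all other eigenvalues of $B+zP_a$ have imaginary part at most $1-2\sigma^2\delta\le1-\delta$. This proves (a). Part (b) follows from Section V, since $\sigma^2\rho/2\ge\rho/4$. Parts (c) and (d) were shown above. Choosing $\sigma$ so that $b|\Omega|\le1$ gives $\int P_a\le CN$. ∎

### VII. Proof of Theorem 2

Let $u_1,\dots,u_N\in H_0^1(\Omega)$ be an orthonormal basis of the generalised eigenspace, and put $n=\sum_j|u_j|^2$. The trace of $H$ on this space is $N(E+i)$. Taking real and imaginary parts gives

$$\sum_j\|\nabla u_j\|^2\le NE,\qquad N=\int(P+\operatorname{Im}U)\,n.$$

For orthonormal functions in $H_0^1(\Omega)$, the Li–Yau inequality [24] states that $\sum_j\|\nabla u_j\|^2\ge2\pi N^2/|\Omega|$. This gives the first bound.

The Lieb–Thirring inequality [25] states that $\int n^2\le C_0\sum_j\|\nabla u_j\|^2$. Hence

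$$(1-\theta)N\le\|P\|_2\|n\|_2\le\|P\|_2\,(C_0NE)^{1/2},$$

which gives the second. ∎

### VIII. Braids and Berry phases

By (d), a neighbourhood of $a_*$ is identified with the monic polynomials whose roots lie in a small disc. This neighbourhood is contractible. Removing the polynomials with repeated roots leaves the configuration space of $N$ points in a disc, whose fundamental group is the braid group. So every braid occurs.

At the EP, $\operatorname{adj}M(0)$ is symmetric of rank one, so some diagonal entry is nonzero. Let $\mathbf w$ be the corresponding column of $\operatorname{adj}M$, and let $w_0$ be that entry. At nearby zeros of $\det M$ we have $\operatorname{adj}M=\mathbf w\mathbf w^T/w_0$.

At a simple root $\mu_j$, the resolvent has principal part $\psi_j\psi_j^T/(\mu_j-\mu)$. Comparison with (S4) gives

$$\psi_j=\pm\frac{\Psi(\mu_j,a)}{\sqrt{\chi'(\mu_j)}},\qquad \Psi=\frac{Y\mathbf w}{\sqrt{w_0e}}. \tag{S7}$$

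The function $\Psi$ is continuous and single-valued near $(0,a_*)$. All signs therefore come from the winding of $\chi'(\mu_j)=\prod_{i\ne j}(\mu_j-\mu_i)$.

A braid generator exchanges two adjacent roots and produces no winding of $\chi'$ at the others. Performing it twice makes $\chi'$ wind once at each of the two roots. Thus it acts as $(\psi_j,\psi_{j+1})\mapsto\pm(\psi_{j+1},-\psi_j)$, which has determinant one. These maps realise all permutations, and their squares generate all even sign changes. They therefore generate exactly the signed permutations of determinant one.

For $\chi=\mu^N-\epsilon e^{i\phi}$, one turn permutes the roots cyclically. In $N$ turns each root circles the origin once, so $\chi'=N\mu^{N-1}$ winds $N-1$ times. Equation (S7) then gives the factor $(-1)^{N-1}$. ∎

## References

1. T. Gao *et al.*, Nature **526**, 554 (2015).
2. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).
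3. C. Dembowski *et al.*, Phys. Rev. Lett. **86**, 787 (2001).
4. M. Liertzer *et al.*, Phys. Rev. Lett. **108**, 173901 (2012).
5. T. Gao *et al.*, Phys. Rev. Lett. **120**, 065301 (2018).
6. Y. Li *et al.*, ACS Photonics **9**, 2079 (2022).
7. J. Wingenbach, S. Schumacher and X. Ma, Phys. Rev. Research **6**, 013148 (2024).
8. E.-M. Graefe, U. Günther, H. J. Korsch and A. E. Niederle, J. Phys. A **41**, 255206 (2008).
9. Q. Zhong *et al.*, arXiv:2008.00366.
10. K. Takata, A. Mock, M. Notomi and A. Shinya, arXiv:2510.00623.
11. R. Gasser, J. Gedicke and S. Sauter, arXiv:1902.02114.
12. H. Ammari, B. Davies, E. O. Hiltunen, H. Lee and S. Yu, arXiv:2008.00799.
13. J. C. Alexander, Proc. Amer. Math. Soc. **70**, 5 (1978).
14. S. Friedland, Israel J. Math. **11**, 184 (1972).
15. S. Bögli, Commun. Math. Phys. **352**, 629 (2017).
16. J.-C. Cuenin, arXiv:2102.12706.
17. A. A. Mailybaev, O. N. Kirillov and A. P. Seyranian, arXiv:quant-ph/0501040.
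18. G. Demange and E.-M. Graefe, arXiv:1110.1489.
19. J. Höller, N. Read and J. G. E. Harris, arXiv:1809.07175.
20. Y. S. S. Patil *et al.*, Nature **607**, 271 (2022).
21. E. B. Davies, Proc. R. Soc. Lond. A **455**, 585 (1999).
22. I. C. Gohberg and E. I. Sigal, Math. USSR Sbornik **13**, 603 (1971).
23. H. Grauert and R. Remmert, *Coherent Analytic Sheaves* (Springer, 1984).
24. P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
25. E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics*, p. 269 (Princeton University Press, 1976).
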